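\documentclass[10pt,pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\sSH}{\sigma_{\text{SH}}}
\newcommand{\sth}{\sigma_{\text{th}}}
\def\be#1\ee{\begin{equation}#1\end{equation}}
\def\ba#1\ea{\begin{align}#1\end{align}}

\begin{document}

\title{Omnidirectional spin Hall effect in an interacting Weyl spin-orbit coupled gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of the omnidirectional spin Hall effect to interacting atoms with a three-dimensional (Weyl) spin-orbit coupling of strength $\chi$. For any spin, any spin-rotation-invariant interaction and any force, the second law confines the time-averaged spin Hall conductivity between zero and a bound fixed by equilibrium properties. For weak driving this bound is $(4m/\kappa+4\chi^2/n)^{-1}$, where $m$ is the mass, $n$ the density and $\kappa$ the spin susceptibility. A gas that thermalizes attains it. We show within kinetic theory that arbitrarily weak collisions suffice, and obtain the conductivity in closed form. It exceeds the collisionless value by a factor between $1$ and $3/2$ for spin-1/2 fermions, and by a factor that can be arbitrarily large for bosons.
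\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Synthetic gauge fields make it possible to study geometric forces in clean and tunable systems of neutral atoms \cite{Goldman14}. They have been used to observe a spin Hall effect in a quantum gas \cite{Beeler13}, and there are schemes for an isotropic three-dimensional spin-orbit coupling (SOC) of the Weyl type \cite{Anderson12}. Such systems are attractive for spin transport because they contain no disorder. In solids, impurities destroy the universal spin Hall effect predicted for the Rashba SOC \cite{Sinova04,Dimitrova05,Chalaev05}.

Armaitis, Ruseckas and Juzeli\={u}nas \cite{ARJ} showed that the Weyl SOC converts a force of any direction into a transverse spin current. They calculated the conductivity of this omnidirectional effect for an ideal, uncondensed spin-1/2 gas under weak driving, and left interactions as an open problem. Atoms, however, collide with each other. One must therefore ask whether the effect survives collisions, and what its steady value is.

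Most related work concerns planar or one-dimensional SOC. For Rashba electrons the spin equation of motion ties the spin Hall conductivity to the dynamical spin susceptibility \cite{Dimitrova05,Erlingsson05,Shekhter05,Agarwal11}. Interaction corrections have been found in perturbation theory \cite{Dimitrova05}, in Fermi-liquid and Hartree-Fock theory \cite{Shekhter05,Agarwal11}, and in the presence of disorder \cite{Dzero22}. The nonlinear response has been solved without interactions \cite{Vignale16}. Closest to our treatment of collisions are two studies of particle transport. Nagaev \cite{Nagaev21} found that collisions lower the Drude weight of a degenerate Rashba gas. Hou and Yu \cite{Hou15} expressed the hydrodynamics of a Raman-coupled gas through its momentum susceptibility. The inertia of such a gas has also been related to its spin polarizability \cite{Li12}. For the isotropic SOC, the kinetics of the spin polarization in chiral metals was studied recently \cite{Sumita26}.

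In this article we show that the omnidirectional spin Hall effect of an interacting gas is governed by the equilibrium quantity
\be
\sth=\left(\frac{4m}{\kappa}+\frac{4\chi^2}{n}\right)^{-1}.
\label{eq:main}
\ee
We first derive an exact two-sided bound on the time-averaged spin Hall current. It holds at every force, time and interaction strength, condensed phases included. For weak driving its upper limit is $\sth$, and it becomes an inequality of the Mazur type \cite{Mazur69}. We then show that the steady conductivity equals $\sth$ in a gas that thermalizes. For weak interactions we derive this equality from the Boltzmann equation, without a relaxation-time approximation. The result of Ref.~\cite{ARJ} is recovered at times shorter than the collision time. In general it is not the weak-interaction limit of the steady conductivity, and we find the sharp range of the ratio between the two.

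Section~\ref{sec:framework} introduces the model and relates the spin current to the work done on the gas. Section~\ref{sec:current} contains the bounds, the steady conductivity and its evaluation. Section~\ref{sec:summary} concludes. The Appendix treats the boundary conditions and classifies the collision invariants.

\section{Theoretical framework and many-body dynamics\label{sec:framework}}

\subsection{Hamiltonian}

We consider $N$ identical bosons or fermions in a periodic cube of volume $V=L^3$, with $n=N/V$ and $\hbar=k_B=1$. The Hamiltonian is
\be
\hat H(\bs q)=\sum_{l=1}^N\frac{(\bs p_l+\bs q-\chi\hat{\bs\sigma}_l)^2}{2m}+\hat W ,
\label{eq:H}
\ee
with $\chi>0$. Here $\hat{\bs\sigma}_l$ is twice the spin of atom $l$, so that it is the vector of Pauli matrices for spin 1/2. The spin is arbitrary unless stated otherwise. The vector $\bs q=q(t)\bs e$ produces a force $\dot q$ along a unit vector $\bs e$. In the notation of Ref.~\cite{ARJ} it equals $-\beta\bs e_\beta$.

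The interaction $\hat W$ depends on the positions and spins. We assume that it is thermodynamically stable and invariant under translations and under separate rotations of space and spin. An example is the contact interaction of strength $g=4\pi a/m$, where $a$ is the scattering length. Thus $\hat W$ commutes with
\be
\bs P=\sum_l\bs p_l\,,\qquad \hat{\bs S}=\sum_l\hat{\bs\sigma}_l\,,
\ee
and $\bs P$ is conserved. At $t=0$ the gas is in the Gibbs state of $\hat H(0)$ at a temperature $T>0$. By symmetry, $\langle\bs P\rangle=\langle\hat{\bs S}\rangle=0$ in this state.

\subsection{Equations of motion}

The velocity of an atom is $\hat{\bs v}_l=(\bs p_l+\bs q-\chi\hat{\bs\sigma}_l)/m$. The particle current $\bs j=\sum_l\langle\hat{\bs v}_l\rangle/V$ and the spin density $\bs s=\langle\hat{\bs S}\rangle/V$ therefore obey
\be
m\bs j=n\bs q-\chi\bs s\,.
\label{eq:j}
\ee
We define the spin current as in Ref.~\cite{ARJ}, and collect its transverse part in a vector:
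\be
J_i^j=\frac1{2V}\sum_l\langle\{\hat v_{li},\hat\sigma_{lj}\}\rangle\,,\qquad
\cJ_k=-\frac12\epsilon_{kij}J_i^j\,.
\ee
The anticommutator of two spin components is symmetric, so
$\bs{\cJ}=\sum_l\langle\hat{\bs\sigma}_l\times(\bs p_l+\bs q)\rangle/2mV$.
In linear response, isotropy requires $\delta J_i^j=-\sigma\epsilon_{ijk}F_k$ for a force $\bs F$. Then $\bs\cJ=\sigma\bs F$, and $\sigma$ has the sign and normalization used in Ref.~\cite{ARJ}.

Since $\hat W$ exerts no net torque on the spins, the Heisenberg equation is
$d\hat{\bs S}/dt=(2\chi/m)\sum_l\hat{\bs\sigma}_l\times(\bs p_l+\bs q)$. Hence
\be
\dot{\bs s}=4\chi\bs\cJ\,.
\label{eq:torque}
\ee
This is the Weyl version of an identity known for the Rashba SOC \cite{Dimitrova05,Chalaev05,Erlingsson05}. Below, $P$, $\hat S$, $s$, $j$ and $\cJ$ denote components along $\bs e$.

\subsection{Thermodynamic approach}

Let a constant force $F>0$ act from $t=0$, so that $q=Ft$. We measure the response by the weighted time average
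\be
\bar\sigma(F,t)=\frac{2}{Ft^2}\int_0^t(t-t')\,\cJ(t')\,dt'\,,
\label{eq:average}
\ee
which equals $\cJ/F$ if the current is steady. Integrating Eq.~\eqref{eq:torque} twice gives
\be
\int_0^t s\,dt'=2\chi Ft^2\bar\sigma\,.
\label{eq:ints}
\ee
The energy gained per unit volume is the work $w=F\int_0^tj\,dt'$. By Eqs.~\eqref{eq:j} and \eqref{eq:ints},
\be
w=\frac{q^2}{2m}\left(n-4\chi^2\bar\sigma\right).
\label{eq:work}
\ee
Any restriction on the work is thus a restriction on the spin Hall current.

To obtain such a restriction we complete the square in Eq.~\eqref{eq:H}. For any velocity $u$,
\be
\hat H(q)=\hat H(q-mu)-\chi u\hat S+u(P+Nq)-\frac{Nmu^2}{2}\,.
\label{eq:boost}
\ee
In a moving frame the atoms therefore feel a Zeeman field $h=\chi u$. Accordingly we introduce the free-energy density
\be
\cF(h,\bs q')=-\frac TV\ln\mathrm{Tr}\,e^{-[\hat H(\bs q')-h\hat S]/T}.
\ee
The vector $\bs q'$ only twists the boundary conditions. The Appendix shows that
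\be
|\cF(h,\bs q')-\cF(h,0)|\le\frac{3\pi^2n}{2mL^2}\,.
\label{eq:twist}
\ee
We write $\cF(h)$ for the common thermodynamic limit, and define
\be
\kappa_q=\sup_{0<h\le\chi q/m}\frac{2[\cF(0)-\cF(h)]}{h^2}\,.
\label{eq:kappaq}
\ee
As $q\to0$, this tends to the equilibrium spin susceptibility $\kappa=-\cF''(0)$ of the interacting SOC gas. If the magnetization curve never rises above its initial tangent, then $\kappa_q=\kappa$ for all $q$. For a spontaneously magnetized gas, $\kappa_q=\kappa=\infty$.

\section{Spin current\label{sec:current}}

\subsection{Bounds on the spin Hall current\label{sec:bounds}}

Unitary evolution conserves the entropy, and a Gibbs state minimizes the free energy. These two facts give both bounds.

First, they imply that $\Delta=[\langle\hat H(0)\rangle_t-\langle\hat H(0)\rangle_0]/V$ is nonnegative. This is the passivity of the Gibbs state \cite{Pusz78}. Since $\langle P\rangle=0$, expanding $\hat H(q)$ gives $w=\Delta-\chi qs/m+nq^2/2m$. We insert Eq.~\eqref{eq:work} together with $s=2\chi F\,\partial_t(t^2\bar\sigma)$ and find
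\be
\partial_t(t\bar\sigma)=\frac{m\Delta}{2\chi^2q^2}\ge0\,.
\ee
By Eq.~\eqref{eq:ints} and $s(0)=0$, the product $t\bar\sigma$ vanishes as $t\to0$. Therefore $\bar\sigma\ge0$.

Second, let $\Sigma$ be the entropy, so that $T\Sigma=\langle\hat H(0)\rangle_0-V\cF(0,0)$ at all times. The Gibbs variational principle gives
\be
\langle\hat H(q-mu)-\chi u\hat S\rangle_t-T\Sigma\ge V\cF(\chi u,(q-mu)\bs e)\,.
\ee
Combining this with Eqs.~\eqref{eq:boost} and \eqref{eq:twist}, we obtain
\be
w\ge nuq-\frac{mnu^2}2+\cF(\chi u,0)-\cF(0,0)-\frac{3\pi^2n}{2mL^2}\,.
\ee
We put $u=\theta q/m$ with $0\le\theta\le1$ and let $L\to\infty$. Equations \eqref{eq:work} and \eqref{eq:kappaq} then yield
\be
4\chi^2\bar\sigma\le n(1-\theta)^2+\theta^2\chi^2\kappa_q/m\,.
\ee
The right side is smallest at $\theta=mn/(mn+\chi^2\kappa_q)$. If $\kappa_q=\infty$, we take $u=0$ from the start. In this way we arrive at
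\be
0\le\bar\sigma(F,t)\le\left(\frac{4m}{\kappa_q}+\frac{4\chi^2}n\right)^{-1}\le\frac n{4\chi^2}\,.
\label{eq:bound}
\ee
No expansion in the force or in the interaction has been made, and nothing has been assumed about relaxation or about the phase of the gas. In particular, Eq.~\eqref{eq:bound} includes the nonadiabatic transitions near the Weyl point.

\subsection{Steady spin Hall current\label{sec:steady}}

We now turn to linear response, in which $\cJ(t)=\sigma(t)F$. Apart from terms that commute with $\hat H(0)$ and $\hat S$, the perturbation is $-\chi q(t)\hat S/m$. The Kubo formula and Eq.~\eqref{eq:torque} give
\be
\sigma(t)=\frac1{4m}\int d\nu(\omega)\,(1-\cos\omega t)\,.
\label{eq:kubo}
\ee
Here $\nu$ is the thermodynamic limit of the nonnegative measure
\be
\frac1V\sum_{E_A\ne E_B}\frac{\varrho_A-\varrho_B}{E_B-E_A}\,|S_{AB}|^2\,\delta(\omega-E_B+E_A)\,d\omega\,,
\ee
built from the levels $E_A$ of $\hat H(0)$ and their Gibbs weights $\varrho_A$. The average \eqref{eq:average} becomes
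\be
\bar\sigma(t)=\frac1{4m}\int d\nu(\omega)\left[1-\frac{\sin^2(\omega t/2)}{(\omega t/2)^2}\right].
\ee
For $\omega\ne0$ the bracket is at most one and tends to one at long times. The steady conductivity $\sSH=\lim_{t\to\infty}\bar\sigma(t)$ therefore exists and is the supremum of $\bar\sigma(t)$. Together with the weak-force limit of Eq.~\eqref{eq:bound}, this shows that
\be
\bar\sigma(t)\le\sSH\le\sth\qquad\text{for every }t\,.
\label{eq:sandwich}
\ee

By linearity, the same function $\sigma(t)$ describes the response to a small sudden kick, in which $q$ jumps from zero to a constant. Equations \eqref{eq:j} and \eqref{eq:torque} then give
\be
\sigma(t)=\frac{s(t)}{4\chi q}=\frac1{4\chi^2}\left[n-\frac{mj(t)}q\right].
\label{eq:kick}
\ee

Suppose that a normal gas thermalizes after the kick. By this we mean that $s$ relaxes to its equilibrium value at the given particle number, energy and momentum. The heating is of second order in $q$, so the final state is proportional to $e^{-[\hat H(q)-uP]/T}$ for some $u$. According to Eq.~\eqref{eq:boost}, this is the equilibrium state in the field $\chi u$, moving with velocity $u$. Thus $j=nu$ and $s=\kappa\chi u$, and Eq.~\eqref{eq:j} becomes
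\be
nq=\rho u\,,\qquad \rho=mn+\chi^2\kappa\,.
\label{eq:rho}
\ee
The coefficient $\rho$ is the momentum susceptibility (compare Refs.~\cite{Hou15,Li12}). Substitution into Eq.~\eqref{eq:kick} gives
\be
\sSH=\frac{n\kappa}{4\rho}=\sth\,.
\label{eq:equal}
\ee
A thermalizing gas thus carries the largest steady spin Hall current that the second law allows.

\subsection{Weak collisions\label{sec:kinetic}}

For a weak contact interaction we can derive Eq.~\eqref{eq:equal} from kinetic theory. The single-atom states are labeled by the momentum and by the eigenvalue $\lambda$ of $\hat{\bs\sigma}\cdot\bs p/p$. Their energies and equilibrium occupations are
\be
\ve_\lambda=\frac{p^2-2\lambda\chi p}{2m}+\text{const}\,,\quad
f=\frac1{e^{(\ve_\lambda-\mu)/T}+\alpha}\,,
\ee
with $\alpha=1$ for fermions and $\alpha=-1$ for uncondensed bosons. We write $\bs v=\nabla_{\bs p}\ve_\lambda$ and $f'=\partial f/\partial\ve$, and use the scalar product
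\be
(\phi,\psi)=\sum_\lambda\int\frac{d^3p}{(2\pi)^3}(-f')\,\phi\,\psi\,.
\ee

The kick shifts the distribution by $q\bs e$. The resulting coherences between the branches dephase on the spin-precession time, which stays finite as $g\to0$. The occupations change by $-f'\phi$, with $\phi(0)=qv_e$ and $v_e=\bs v\cdot\bs e$. On times of order $g^{-2}$ they obey the linearized Boltzmann equation $\partial_t\phi=-\cC\phi$. The nonnegative self-adjoint operator $\cC$ is defined by
\ba
(\phi,\cC\phi)={}&\frac{(2\pi)^4}{8T}\int_{1234}|M|^2\,
\delta(\bs p_1+\bs p_2-\bs p_3-\bs p_4)\nonumber\\
&\times\delta(\ve_1+\ve_2-\ve_3-\ve_4)\nonumber\\
&\times f_1f_2(1-\alpha f_3)(1-\alpha f_4)\nonumber\\
&\times(\phi_1+\phi_2-\phi_3-\phi_4)^2 .
\label{eq:form}
\ea
Each index stands for $\sum_\lambda\int d^3p/(2\pi)^3$. The amplitude
$M=g(\langle3|1\rangle\langle4|2\rangle-\alpha\langle4|1\rangle\langle3|2\rangle)$
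contains the overlaps of the spinors. The current is $j=(v_e,\phi)$, so Eq.~\eqref{eq:kick} gives
\be
\sigma(t)=\frac{n-m\,(v_e,e^{-\cC t}v_e)}{4\chi^2}\,.
\label{eq:kinetic}
\ee
This function is nondecreasing.

Before collisions have acted, $e^{-\cC t}\simeq1$. An integration by parts gives $(v_e,v_e)=\sum_\lambda\int f\,(\bs e\cdot\nabla)^2\ve_\lambda\,d^3p/(2\pi)^3$, and the conductivity is
\be
\sigma_0=\frac1{6\chi}\sum_\lambda\int\frac{d^3p}{(2\pi)^3}\frac{\lambda f}{p}\,.
\label{eq:sigma0}
\ee
For spin 1/2 this is the result of Ref.~\cite{ARJ}.

At long times the spectral theorem shows that $e^{-\cC t}$ tends to the projector onto the kernel of $\cC$. No spectral gap is needed. The kernel contains $p_e=\bs p\cdot\bs e$. We prove in the Appendix that each of its elements is $\bs b\cdot\bs p$ plus a function of $\lambda$ and $p$ alone. The projection of $v_e$ is therefore proportional to $p_e$. Another integration by parts gives $(v_e,p_e)=n$. Moreover $(p_e,p_e)=\rho$, because equilibrium at velocity $u$ corresponds to $\phi=up_e$. Hence
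\be
\sigma(\infty)=\frac{n-mn^2/\rho}{4\chi^2}=\sth\,,
\label{eq:kinlimit}
\ee
where $\kappa$ takes its ideal-gas value.

Here we have taken $g\to0$ before $t\to\infty$, whereas the steady conductivity requires the opposite order. Equation \eqref{eq:sandwich} closes this gap. For each fixed $\tau$ it places $\sSH$ between $\bar\sigma(\tau/g^2)$ and $\sth$. As $g\to0$, the lower value tends to the time average of Eq.~\eqref{eq:kinetic}, and the upper one to the ideal-gas value of $\sth$. These two agree as $\tau\to\infty$, so
\be
\lim_{g\to0}\sSH=\sth\big|_{g=0}\,.
\label{eq:weak}
\ee
The Boltzmann equation is thus needed only for a finite number of collision times. Processes on longer time scales cannot alter the limit.

\subsection{Momentum averaging}

We evaluate Eq.~\eqref{eq:weak} for spin 1/2, measuring $\mu$ from the bottom of the lower branch. With $k=\lambda p-\chi$, the two branches join into the single parabola $\ve=k^2/2m$, and for isotropic integrands
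\be
\sum_\lambda\int\frac{d^3p}{(2\pi)^3}\to\frac1{2\pi^2}\int_{-\infty}^\infty(k+\chi)^2\,dk\,.
\ee
Let $\Lambda=\sqrt{2\pi/mT}$, $x=\chi^2/mT$ and $G_\gamma=-\alpha\,\mathrm{Li}_\gamma(-\alpha e^{\mu/T})$. The integrals of $f$, $k^2f$ and $-f'$ over $k$ equal $2\pi/\Lambda$ times $G_{1/2}$, $mTG_{3/2}$ and $G_{-1/2}/T$, respectively. Also $-\int k^2f'dk=m\int f\,dk$ and $-\int k^4f'dk=3m\int k^2f\,dk$. Odd moments vanish, and we find
\ba
n&=\frac2{\Lambda^3}\left(G_{3/2}+xG_{1/2}\right),\label{eq:n}\\
\rho&=\frac{2m}{3\Lambda^3}\left(3G_{3/2}+6xG_{1/2}+x^2G_{-1/2}\right),\\
\kappa&=\frac{2}{3\Lambda^3T}\left(3G_{1/2}+xG_{-1/2}\right).\label{eq:kappa}
\ea
The collisionless conductivity is $\sigma_0=G_{1/2}/6\pi\Lambda$, while the steady one is
\be
\sSH=\frac{(G_{3/2}+xG_{1/2})(3G_{1/2}+xG_{-1/2})}
{4\pi\Lambda\,(3G_{3/2}+6xG_{1/2}+x^2G_{-1/2})}\,.
\label{eq:closed}
\ee

To compare them we set $\xi=G_{3/2}G_{-1/2}/G_{1/2}^2$ and $y=xG_{-1/2}/G_{1/2}$. Then
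\be
\frac{\sSH}{\sigma_0}=\frac32\left(1+\frac{\xi-3}{6+y+3\xi/y}\right).
\label{eq:ratio}
\ee
At fixed $\mu/T$ the ratio tends to $3/2$ for both weak and strong SOC. Its only extremum lies at $y=\sqrt{3\xi}$ and equals $(3+\sqrt{3\xi})/4$.

The Cauchy-Schwarz inequality for the moments of $-f'$ gives $\xi\ge1/3$. For an upper bound, let $\langle\cdot\rangle_f$ denote the average over $k$ with weight $f$, so that $m\xi=\langle k^2\rangle_f\langle-f'/f\rangle_f$. For fermions, $-f'/f=(1-f)/T$ increases with $k^2$. Chebyshev's integral inequality then gives $m\xi\le\langle-k^2f'/f\rangle_f=m$. Consequently
\be
1\le\frac{\sSH}{\sigma_0}<\frac32\qquad\text{(fermions)}
\label{eq:fermi}
\ee
at every temperature, density and SOC strength. In the degenerate limit, with $k_\mu=\sqrt{2m\mu}$, one has $\sigma_0=k_\mu/6\pi^2$ and
\be
\sSH=\frac{k_\mu}{12\pi^2}\,\frac{(3k_\mu^2+\chi^2)(k_\mu^2+3\chi^2)}{k_\mu^4+6k_\mu^2\chi^2+\chi^4}\,.
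\ee
Both constants in Eq.~\eqref{eq:fermi} are therefore optimal. The lower one is reached when the Fermi level lies at the Weyl point, $k_\mu=\chi$.

For a nondegenerate gas of either statistics, Eq.~\eqref{eq:closed} reduces to
\be
\sSH=\frac n{4mT}\,\frac{3+x}{3+6x+x^2}\,.
\ee
This approaches $n/4\chi^2$ for strong SOC, so the last bound in Eq.~\eqref{eq:bound} is optimal too.

For bosons the enhancement has no upper limit. Let $T_0$ be the condensation temperature without SOC, and take $\chi\to0$ at fixed $n$ and $T<T_0$. Equation \eqref{eq:n} forces $\mu\to0^-$, with
\be
2xG_{1/2}/\Lambda^3\to n\left[1-(T/T_0)^{3/2}\right].
\ee
Since $G_{-1/2}\simeq G_{1/2}^3/2\pi$ in this limit, $\chi^2\kappa/mn$ diverges as $1/x$. It follows that
\be
\sSH\simeq\frac n{4\chi^2}\,,\qquad
\frac{\sSH}{\sigma_0}\to\frac{3}{2\left[1-(T/T_0)^{3/2}\right]}\,.
\ee
The ratio becomes arbitrarily large as $T$ approaches $T_0$.

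\subsection{Finite interactions and the Rashba gas}

In a thermalizing gas, Eq.~\eqref{eq:equal} reduces the whole dependence on the interaction to that of $\kappa$. For spin 1/2, the first-order shift of the free-energy density is
\be
\delta\cF=\frac g2\left[n^2-\frac\alpha2(n^2+s^2)\right],
\ee
where $s$ is the ideal-gas polarization in the field $h$. Hence $1/\kappa$ changes by $-\alpha g/2$ at fixed $n$ and $T$, and
\be
\frac1{\sSH}=\frac1{\sSH}\bigg|_{a\to0}-8\pi\alpha a+O(a^2)\,.
\ee
The linear term is independent of temperature, density and SOC strength. Repulsion enhances the effect for fermions and reduces it for bosons. It does so through the exchange field, which cannot be absorbed into the chemical potential as was suggested in Ref.~\cite{ARJ}.

For weak SOC and finite $\kappa$, Eq.~\eqref{eq:equal} gives $\sSH\to\kappa/4m$ at any interaction strength. Here $\kappa$ is the susceptibility without SOC, which has been measured for the unitary Fermi gas \cite{Sommer11}.

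It is instructive to repeat the calculation for spin-1/2 fermions in a plane. Keeping only the in-plane part of $\hat{\bs\sigma}$ in Eq.~\eqref{eq:H} gives the Rashba SOC, up to a spin rotation. For a force along the $x$ axis, Eq.~\eqref{eq:torque} is replaced by $\dot s_x=-2\chi J_y^z$. The other steps, including the Appendix, carry over and give the conductivity $n\kappa/2\rho$. A degenerate gas filling both branches has $n=(k_\mu^2+\chi^2)/2\pi$ and $\rho=m(k_\mu^2+3\chi^2)/2\pi$. Thus $\kappa=m/\pi$, and
\be
\sSH^{\text{Rashba}}=\frac1{2\pi}\,\frac1{1+\chi^2/\pi n}\,.
\ee
In our units the universal value of Ref.~\cite{Sinova04} is $1/4\pi$, so collisions double it at weak SOC. This is the spin Hall counterpart of the reduced Drude weight found in Ref.~\cite{Nagaev21}.

\subsection{Validity of the results}

The results above rest on different assumptions. Equation \eqref{eq:bound} is exact for the Hamiltonian \eqref{eq:H}. Equation \eqref{eq:sandwich} uses, in addition, linear response at finite times in the thermodynamic limit. Equation \eqref{eq:weak} relies on the standard weak-coupling Boltzmann equation, which we do not rederive, and on the continuity of $\kappa$ at $g=0$. The limits of low temperature and weak SOC in Eq.~\eqref{eq:closed} are taken after $g\to0$.

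At finite interaction strength, Eq.~\eqref{eq:equal} assumes thermalization. In a superfluid the phase winding is a further conserved quantity, and there we claim only the inequalities.

The steady regime lasts for a limited time. For spin 1/2 one has $|s|\le n$, so Eq.~\eqref{eq:torque} limits $\int\cJ\,dt$ to $n/4\chi$. To observe $\sth$, the time $t$ must exceed the spin relaxation time while $Ft$ remains small on the momentum scale of the distribution. A sufficiently weak force meets both conditions. The value $\sigma_0$ applies between the precession time and the collision time, when these are well separated.

\subsection{Detection of the spin current}

A Zeeman term $-h(t)\hat S$ drives the spins in the same way as a force with $q=mh/\chi$. If a weak field $h$ is switched on suddenly, Eq.~\eqref{eq:kick} reads
\be
\sigma(t)=\frac{s(t)}{4mh}\,.
\ee
The conductivity can thus be obtained by counting the spin populations, without resolving momenta. In a weakly interacting gas the signal first settles at $\sigma_0$ and then rises monotonically to $\sth$. For nondegenerate atoms at strong SOC the rise is fifty percent. An independent measurement of $\kappa$ would test Eq.~\eqref{eq:main} without adjustable parameters.

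\section{Summary and future work\label{sec:summary}}

We have extended the omnidirectional spin Hall effect to interacting gases of any spin. Its time-averaged conductivity obeys the exact bounds \eqref{eq:bound} at all forces and times. Collisions that conserve momentum and spin do not suppress the steady effect. They raise it to the thermodynamic maximum \eqref{eq:main}, however weak they are. For spin 1/2 this maximum is given by Eq.~\eqref{eq:closed} at weak coupling, and Eq.~\eqref{eq:ratio} measures the change from the collisionless theory.

It remains to determine how far a superfluid at finite temperature lies below the bound. Harmonic confinement and interactions that break the spin symmetry also deserve study, since they modify Eqs.~\eqref{eq:j} and \eqref{eq:torque}, respectively.

\appendix*

\section{Boundary conditions and collision invariants}

\subsection{Dependence on the twist}

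We prove Eq.~\eqref{eq:twist} by an argument of the kind used for Bloch's theorem on persistent currents \cite{Watanabe19}. The unitary operator $\exp(i\bs Q\cdot\sum_l\bs r_l)$, with $\bs Q\in(2\pi/L)\mathbb Z^3$, shifts $\bs q'$ by $\bs Q$ and commutes with $\hat W$ and $\hat S$. Hence $\cF(h,\bs q')$ is periodic in $\bs q'$.

The operator $\hat H(\bs q')-Nq'^2/2m$ is affine in $\bs q'$, so $\cF-nq'^2/2m$ is concave. At a minimum $\bs q_0$ of $\cF$ the gradient vanishes, and concavity gives
\be
0\le\cF(h,\bs q')-\cF(h,\bs q_0)\le\frac n{2m}|\bs q'-\bs q_0|^2 .
\ee
By periodicity we may choose $|\bs q'-\bs q_0|^2\le3\pi^2/L^2$. All values of $\cF$ at fixed $h$ thus lie in an interval of length $3\pi^2n/2mL^2$, as claimed.

\subsection{Kernel of the collision operator}

Collision invariants for a single band with a general dispersion were classified by Spohn \cite{Spohn06}. Here there are several branches, a conical point and zeros of the amplitude, so we give a direct version of the classical argument. Let $\phi$ have finite norm and make the form \eqref{eq:form} vanish. We discard the null set of states with $\bs p=0$ or $\bs v=0$. On the remaining states $\ve_\lambda$ is smooth and $\bs v$ is collinear with $\bs p$.

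Take two states, in any branches, with $\bs p_1\times\bs p_2\ne0$. Then $\bs v_1\neq\bs v_2$. Their spinors are not proportional, since two noncollinear components of a nonzero spin have no common eigenvector. The forward amplitude $M=g(1-\alpha|\langle1|2\rangle|^2)$ is therefore nonzero. The same holds for nearby collisions in which each atom stays in its branch.

Because $\bs v_1\ne\bs v_2$, the totals $\bs K=\bs p_1+\bs p_2$ and $E=\ve_1+\ve_2$ can be completed to smooth local coordinates $(\bs K,E,\bs z)$ of the pair. The collisions $\bs z\to\bs z'$ enter Eq.~\eqref{eq:form} with a positive density relative to $d\bs K\,dE\,d\bs z\,d\bs z'$. By Fubini's theorem, $\phi_1+\phi_2$ is locally a function of $\bs K$ and $E$ alone, almost everywhere. The vector fields $(\bs v_1-\bs v_2)\times(\nabla_1-\nabla_2)$ annihilate $\bs K$ and $E$. With $\bs d=\nabla\phi$, it follows that
\be
(\bs v_1-\bs v_2)\times(\bs d_1-\bs d_2)=0
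\label{eq:parallel}
\ee
in the sense of distributions.

Next we show that $\bs d$ is smooth. Averaging Eq.~\eqref{eq:parallel} over $\bs p_2$ with a narrow smooth weight, denoted by a bar, gives
\be
(\bs v_1-\overline{\bs v})\times\bs d_1=\bs v_1\times\overline{\bs d}-\overline{\bs v\times\bs d}\,.
\ee
The right side is smooth in $\bs p_1$. Near any given $\bs p_1$ we can choose two weights for which the vectors $\bs v_1-\overline{\bs v}$ are linearly independent. The two equations then determine $\bs d_1$ as a smooth function. By continuity, Eq.~\eqref{eq:parallel} holds pointwise for all pairs of the remaining states.

Finally, fix three states whose velocities form a nondegenerate triangle. Equation \eqref{eq:parallel} gives $\bs d_i-\bs d_j=c_{ij}(\bs v_i-\bs v_j)$. Adding these relations around the triangle shows that the three coefficients have a common value $c$. Thus, for some $\bs b$, the vector $\bs d-\bs b-c\bs v$ vanishes at all three states. At any other state it is parallel to each of the three differences $\bs v-\bs v_i$. Two of these are linearly independent, so it vanishes there as well.

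Hence $\nabla(\phi-\bs b\cdot\bs p)=c\bs v$, with the same $\bs b$ in every branch. This gradient is radial, so $\phi-\bs b\cdot\bs p$ depends only on $\lambda$ and $p$. This is the statement used in Sec.~\ref{sec:kinetic}. The proof applies equally in two dimensions.

\end{document}
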